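\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Outer billiards in codimension two]{Outer billiards on the codimension two subspaces of the space forms, and their periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ bound a strictly convex body in the $n$-dimensional space form of curvature $\kappa$. For $n=3$, Godoy, Harrison and Salvai defined an outer billiard map $B$ on the oriented geodesics missing $S$, and proved that it is a symplectic diffeomorphism if $S$ is quadratically convex and $\kappa\neq0$. We extend this to all dimensions, with codimension two subspaces in place of geodesics, and find the necessary and sufficient condition for $B$ to be of class $C^r$. For $\kappa\ne0$ the map is exact symplectic and is conjugate to the inner billiard in the polar body.

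We then answer their question on the existence of periodic orbits in hyperbolic space. If $S$ is quadratically convex and lies in a tube of radius less than $\log\cot(\pi/2k)$ about a codimension two subspace, then $B^k$ has a fixed point, and this radius is optimal. For prime $k$ we bound the number of orbits from below, linearly in $k$. For nondegenerate orbits in $H^3$ our bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The outer billiard map about a plane oval reflects an exterior point in the point where one of its two tangent lines touches the oval. Tabachnikov extended it to symplectic vector spaces, using characteristic lines as tangent lines \cite{T1}, and studied it in the hyperbolic plane \cite{T2}. Later versions allow arbitrary submanifolds as tables \cite{ACT} or live in the complex hyperbolic plane \cite{GS}.

Godoy, Harrison and Salvai \cite{GHS} introduced an outer billiard whose moving objects are the oriented geodesics of a three-dimensional space form. For a quadratically convex surface they proved that the map is a diffeomorphism and, in nonzero curvature, that it arises from Tabachnikov's construction and is symplectic \cite[Theorems 1.2, 1.4 and 1.6]{GHS}. In hyperbolic space they constructed surfaces with particular periodic orbits, and left open the existence of periodic orbits in general.

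We strengthen these three theorems, prove them in every dimension, and use the resulting generating function to solve the existence problem. The starting point is polarity. In dimension two, polarity is known to exchange outer and inner billiards: see \cite{T1} for the sphere, and Khesin and Tabachnikov \cite[Example 3.2]{KT} for the hyperbolic and de Sitter planes.

\subsection{The definition of the map and its regularity}
Let $n\geq3$ and let $M_\kappa$ be $\R^n$, $S^n$ or $H^n$ for $\kappa=0,1,-1$. Let $\G_\kappa$ be the $(2n-2)$-dimensional manifold of complete totally geodesic submanifolds of codimension two with oriented normal bundle. For $n=3$ it is the space of oriented geodesics.

Let $K\subset M_\kappa$ be a compact convex set with nonempty interior, contained in an open hemisphere if $\kappa=1$, and let $S=\partial K$. We always assume that $K$ is \emph{strictly convex}: each supporting hyperplane meets it in a single point. We call $S$ \emph{quadratically convex} if it is of class $C^\infty$ and has definite second fundamental form.

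Let $\U\subset\G_\kappa$ consist of the subspaces disjoint from $K$. Each $\ell\in\U$ lies in two supporting hyperplanes. Label their outward unit normals $x^-,x^+$ so that they form a positive basis of the normal plane of $\ell$, and let $p^-,p^+$ be the contact points. The \emph{outer billiard map} $B:\U\to\U$ is defined by
\[
B(\ell)=\text{the image of $\ell$ under the geodesic symmetry of $M_\kappa$ at $p^+$.}
\]
Equivalently, $\ell$ is parallel translated towards $p^+$ through twice its distance to $p^+$. So for $n=3$ this is the map of \cite{GHS}. When $\kappa=1$, the circles at distance $\pi/2$ from their contact point are removed from the domain in \cite{GHS}; here nothing is removed.

In a projective chart (the Klein model, or central projection of a hemisphere), $K$ becomes a Euclidean convex body. Let $h$ be its support function.

\begin{theorem}\label{thm:smooth}
For $\kappa=0,1,-1$, the map $B$ is a homeomorphism of $\U$. For $r=1,2,\dots,\infty$ the following are equivalent:

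a) $B$ is of class $C^r$;

b) $B$ is a $C^r$ diffeomorphism;

c) $h$ is of class $C^{r+1}$ on $\R^n-\{0\}$.

\noindent In particular, if $S$ is smooth, then $B$ is a diffeomorphism if and only if $S$ is quadratically convex. Otherwise $B$ is not even $C^1$.
\end{theorem}

Failure of smoothness was shown in \cite[Proposition 1.3]{GHS} for a family of surfaces in $\R^3$.

\subsection{The K\"ahler structure and the symplectic properties}
For $\kappa=\pm1$ the space $\G_\kappa$ has an invariant K\"ahler structure $(g,\J)$, indefinite if $\kappa=-1$, with fundamental form $\omega$; see Section \ref{sec:prelim}. For $n=3$ it is the structure associated with the Killing form in \cite{GHS}.

\begin{theorem}\label{thm:kahler}
Let $\kappa=\pm1$ and let $S$ be quadratically convex. The subspaces tangent to $S$ form a hypersurface $\M\subset\G_\kappa$ with a unit normal field $\nu$ pointing into $\U$. For $\ell\in\M$ let $\Gamma_\ell$ be the geodesic with initial velocity $\J\nu(\ell)$. Every element of $\U$ is of the form $\Gamma_\ell(-t)$ with $t>0$, and $t\leq\pi/2$ if $\kappa=1$. The pair $(\ell,t)$ is unique unless $\kappa=1$ and $t=\pi/2$, and in all cases
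\[
B(\Gamma_\ell(-t))=\Gamma_\ell(t).
\]
\end{theorem}

The half-spaces of $M_\kappa$ form a sphere if $\kappa=1$ and a de Sitter space if $\kappa=-1$. Those containing $K$ form the \emph{polar body} $K^*$, whose boundary we call $\Sigma$. For $\ell\in\U$ let $\theta(\ell)\in(0,\pi)$ be the angle between $x^-$ and $x^+$.

\begin{theorem}\label{thm:symp}
Let $\kappa=\pm1$.

a) Polarity conjugates $B$ to the inner billiard map on the spacelike chords of $K^*$.

b) If $B$ is $C^1$, it is an exact symplectomorphism: there is a $1$-form $\lambda$ on $\U$ with
\[
d\lambda=-\kappa\,\omega,\qquad B^*\lambda-\lambda=d\theta .
\]

c) If $S$ is quadratically convex, then $(\U,\lambda)$ is isomorphic to $\{w\in T^*\Sigma:|w|<1\}$ for $\kappa=1$, and to $\{w\in T^*\Sigma:|w|>1\}$ for $\kappa=-1$, with the Liouville form.

d) For every strictly convex $K$, the map $B$ preserves the measure $|\omega^{n-1}|$.
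\end{theorem}

\subsection{Periodic orbits in hyperbolic space}
For $k\geq3$ put
\[
R_k=\log\cot\frac{\pi}{2k},\qquad\text{so that}\qquad \cosh R_k\,\sin\frac\pi k=1 .
\]

\begin{theorem}\label{thm:exist}
Let $S\subset H^n$ be quadratically convex and lie within distance $R$ of some totally geodesic subspace of codimension two. If $R<R_k$, then $B^k$ has a fixed point. More precisely, $B$ has an orbit of minimal period $k/m\geq3$, for a divisor $m$ of $k$ with
\begin{equation}\label{eq:m}
\sin\frac{m\pi}k\leq\cosh R\,\sin\frac\pi k .
\end{equation}
\end{theorem}

Since $R_k\to\infty$, the theorem applies to any given $S$ for all large $k$.

\begin{corollary}\label{cor}
For every quadratically convex $S\subset H^n$, the set of minimal periods of $B$ contains all large primes and has positive lower density. If $R<R_3=\frac12\log3$, this set is $\{3,4,5,\dots\}$.
\end{corollary}

Reversing orientations conjugates $B$ to $B^{-1}$, and we count an orbit and its reverse only once. A $k$-periodic orbit is \emph{nondegenerate} if $1$ is not an eigenvalue of $dB^k$ along it.

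\begin{theorem}\label{thm:count}
Let $S\subset H^n$ be quadratically convex and lie in a ball of radius $R$. Let $k$ be an odd prime and $N$ an integer with $1\leq N<k/2$ and $\cosh R\,\sin(N\pi/k)<1$.

a) $B$ has at least $2N(n-2)+2$ orbits of minimal period $k$.

b) If $n=3$ and all these orbits are nondegenerate, there are at least $6N$ of them.
\end{theorem}

For fixed $R$, the largest admissible $N$ is asymptotic to $\frac k\pi\arcsin(1/\cosh R)$. The next statement shows that the radius $R_k$ and the number $6N$ cannot be improved.

\begin{proposition}\label{prop:sharp}
a) For a sphere of radius at least $R_k$, the map $B$ has no periodic orbit of period at most $k$.

b) For every odd prime $k$ and $1\leq N<k/2$, some surface in $H^3$ satisfies the hypotheses of Theorem \ref{thm:count} and has exactly $6N$ orbits of period $k$, all nondegenerate.
\end{proposition}

We do not know whether one can always take $m=1$ in Theorem \ref{thm:exist}, or whether the bound in Theorem \ref{thm:count}(a) is optimal.

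Periodic orbits of Euclidean inner billiards were counted by Farber and Tabachnikov \cite{FT1,FT2} and by Karasev \cite{Ka}, whose bound $(n-2)(k-1)+2$ is the value of ours at $N=(k-1)/2$. They use the space of all inscribed polygons with distinct consecutive vertices. That space is not available here: some pairs of points of $\Sigma$ are joined by no chord, and the triangle inequality fails in de Sitter space. We show instead that collisions of vertices can be smoothed without creating critical points, and we compare the resulting space of polygons with a part of the free loop space of $S^{n-1}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space of codimension two subspaces}
Let $\kappa=\pm1$. Write vectors of $\R^{n+1}$ as $x=(x_0,\bar x)$ and put $\la x,y\ra=\kappa x_0y_0+\bar x\cdot\bar y$. Then $M_\kappa$ is the component of $e_0$ in $\{\la p,p\ra=\kappa\}$. A point $x$ of $M^*=\{\la x,x\ra=1\}$ represents the half-space $\{p:\la p,x\ra\leq0\}$, of which it is the outward normal.

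We identify $\ell\in\G_\kappa$ with the oriented positive definite plane $\Pi$ such that $\ell=\Pi^\perp\cap M_\kappa$. The unit circle $\Pi\cap M^*$ is a spacelike geodesic of $M^*$, the \emph{polar} of $\ell$. We write $\Pi=[x,y]$ if $(x,y)$ is a positive orthonormal basis. A tangent vector at $\Pi$ is then a pair $(\xi,\eta)\in\Pi^\perp\times\Pi^\perp$, formed by the normal components of $\dot x$ and $\dot y$. We set
\begin{gather*}
g((\xi,\eta),(\xi',\eta'))=\kappa(\la\xi,\xi'\ra+\la\eta,\eta'\ra),\qquad \J(\xi,\eta)=(-\eta,\xi),\\
\omega((\xi,\eta),(\xi',\eta'))=g(\J(\xi,\eta),(\xi',\eta'))=\kappa(\la\xi,\eta'\ra-\la\eta,\xi'\ra).
\end{gather*}
This is the usual symmetric K\"ahler structure of the Grassmannian, and $\J$ is the differential of the quarter turn about $\ell$. The geodesics through $\Pi$ are the curves $\exp(tZ)\Pi$, where $Z$ is skew-symmetric, $Z\Pi\subset\Pi^\perp$ and $Z\Pi^\perp\subset\Pi$.

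If $n=3$ and $\gamma$ parametrizes $\ell$ by arc length, the Jacobi field corresponding to $(\xi,\eta)$ is $J=-\la\gamma,\xi\ra x-\la\gamma,\eta\ra y$. Hence $|J|^2+\kappa|J'|^2=\kappa(\la\xi,\xi\ra+\la\eta,\eta\ra)$, and $g$ is the metric $g_K$ of \cite{GHS}.

\subsection{The polar body}
We may assume $K\subset\{p_0>0\}$ and use the chart $p\mapsto\bar p/p_0$. By strict convexity, $h$ is $C^1$ away from the origin and $\nabla h(u)$ is the contact point in direction $u$ (see \cite{Sch}). Put $F(x)=\kappa x_0+h(\bar x)$ and
\[
C=\{F\leq0\}=\{x:\la x,p\ra\leq0\text{ for all }p\in K\},\qquad K^*=C\cap M^*,\qquad\Sigma=\partial C\cap M^*.
\]
The convex cone $C$ contains no line. For $x\in\Sigma$, the hyperplane $x^\perp$ touches $K$ at a point $p(x)$, which is a positive multiple of $(1,\nabla h(\bar x))$. Thus $dF_x$ is a positive multiple of $\la\cdot,p(x)\ra$, and $T_x\Sigma=\{x,p(x)\}^\perp$ is positive definite. If $S$ is quadratically convex, then $p:\Sigma\to S$ is the inverse of the outward normal map. It is then a diffeomorphism, and
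\begin{equation}\label{eq:II}
\la dp(v),v\ra>0\qquad\text{for }0\neq v\in T\Sigma .
\end{equation}

By the separation theorem, $\Pi\in\U$ exactly when $\Pi$ meets the interior of $C$. In that case $\Pi\cap K^*$ is an arc of length $\theta<\pi$ from $x^-$ to $x^+$, and only its endpoints lie on $\Sigma$. Write $\Pi=[x^\pm,y^\pm]$ and $p^\pm=p(x^\pm)$, so that
\begin{equation}\label{eq:rot}
x^+=\cos\theta\,x^-+\sin\theta\,y^-,\qquad x^-=\cos\theta\,x^+-\sin\theta\,y^+ .
\end{equation}

\begin{lemma}\label{lem:sign}
Let $x\in\Sigma$ and $\Pi=[x,y]$. Then $\Pi\in\U$ and $x=x^\pm(\Pi)$ if and only if $\pm\la y,p(x)\ra>0$.
\end{lemma}

\begin{proof}
Let $z(s)=\cos s\,x+\sin s\,y$. If $z(s)$ is interior to $C$, then $\sin s\,\la y,p(x)\ra=\la z(s),p(x)\ra<0$, which gives one implication. The other holds because $(F\circ z)'(0)$ has the sign of $\la y,p(x)\ra$.
\end{proof}

Let $\rho_p(z)=z-2\kappa\la z,p\ra p$. The geodesic symmetry at $p$ is $-\rho_p$, which acts on oriented planes as $\rho_p$ does. With Lemma \ref{lem:sign} we obtain
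\begin{equation}\label{eq:B}
B\Pi=[x^+,\rho_{p^+}y^+]\in\U,\qquad x^-(B\Pi)=x^+(\Pi),\qquad B^{-1}\Pi=[x^-,\rho_{p^-}y^-].
\end{equation}

Let $(c_\kappa,s_\kappa)$ be $(\cos,\sin)$ for $\kappa=1$ and $(\cosh,\sinh)$ for $\kappa=-1$. Given $x\in\Sigma$, $p=p(x)$ and a unit vector $v\in T_x\Sigma$, define $Z$ by $Zp=v$, $Zv=-\kappa p$, and $Z=0$ on $\{p,v\}^\perp$. The maps $\exp(tZ)$ are the transvections along the geodesic leaving $p$ in the direction $v$, and
\begin{equation}\label{eq:Gamma}
\Gamma_{x,v}(t):=\exp(tZ)[x,v]=[x,\,c_\kappa(t)v-\kappa s_\kappa(t)p].
\end{equation}
Decomposing $y^+$ along $T_{x^+}\Sigma$ and $p^+$, we can write each $\Pi\in\U$ as $\Gamma_{x,v}(-t)$ with $t>0$, and $t\leq\pi/2$ if $\kappa=1$. By Lemma \ref{lem:sign} necessarily $x=x^+$. So $x$ and $t$ are unique, and so is $v$ unless $c_\kappa(t)=0$. By \eqref{eq:B},
\begin{equation}\label{eq:transl}
B\,\Gamma_{x,v}(-t)=\Gamma_{x,v}(t).
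\end{equation}
This is the description of $B$ by parallel translation.

\section{The regularity of the outer billiard map}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
First let $\kappa=\pm1$. Suppose that $h$ is $C^{r+1}$ with $r\geq0$; for $r=0$ this always holds. By Lemma \ref{lem:sign}, the points $x^\pm$ are simple zeros of $F$ on the unit circle of $\Pi$. By the implicit function theorem, $x^\pm$ and $y^\pm$ are $C^{r+1}$ functions of $\Pi$. Hence $p^\pm$ are $C^r$, and so are $B$ and $B^{-1}$ by \eqref{eq:B}. This proves the first assertion and (c)$\Rightarrow$(b). Clearly (b) implies (a).

Assume (a), and suppose that $h$ is $C^j$ with $1\leq j\leq r$. We show that $h$ is $C^{j+1}$. For $u\neq0$ let $x(u)\in\Sigma$ be the normalization of $(-\kappa h(u),u)$. Given $u_0$, choose $\Pi_0\in\U$ with $x^+(\Pi_0)=x(u_0)$ and a vector $z\in\Pi_0$ interior to $C$. For $u$ near $u_0$, the plane $\Pi(u)$ with positive basis $(z,x(u))$ belongs to $\U$ and has $x^+=x(u)$. Write
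\[
\Pi(u)=[x(u),y(u)],\qquad B\Pi(u)=[x(u),\tilde y(u)].
\]
Both $y$ and $\tilde y$ are $C^j$. By \eqref{eq:B}, $y-\tilde y$ is a nonzero multiple of $(1,\nabla h(u))$. So $\nabla h$ is $C^j$, and (c) follows by induction.

For $\kappa=0$, represent $\ell$ by the plane $\Pi$ of all $(a,u)\in\R\times\R^n$ such that $q\cdot u=a$ for $q\in\ell$. Use the cone $\{h(u)\leq a\}$ and the normalization $|u|=1$, and replace $\rho_p$ by $(a,u)\mapsto(2p\cdot u-a,u)$. The first paragraph then applies as before. In the second, write $z=(a,w)$. The unique vector of $B\Pi(u)$ with second component $w$ is $(2\nabla h(u)\cdot w-a,w)$, so $\nabla h\cdot w$ is $C^j$ near $u_0$. Any $w$ not parallel to $u_0$ can be used, and so $\nabla h$ is $C^j$.

Finally, if $S$ is smooth, then $\nabla h|_{S^{n-1}}$ is the inverse of the Gauss map in the chart. It is smooth if the second fundamental form is definite everywhere, and it is not $C^1$ otherwise. Definiteness is invariant under projective maps, so the last assertion follows.
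\end{proof}

\section{The K\"ahler description}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
The map $(x,v)\mapsto[x,v]$ is a bijection from the unit tangent bundle of $\Sigma$ onto $\M$. If $(\dot x,\dot v)$ is in the kernel of its differential, then $\dot x=av$ and $\dot v\in[x,v]$. Differentiating $\la v,p(x)\ra=0$ gives $a\la v,dp(v)\ra=0$. So $a=0$ by \eqref{eq:II}, and then $\dot v=0$, being orthogonal to $x$ and $v$. Thus $\M$ is an embedded hypersurface.

Let $p=p(x)$. Since $\la\dot x,p\ra=0$, the tangent space of $\M$ at $[x,v]$ is $\{(\xi,\eta):\la\xi,p\ra=0\}$. Therefore $\nu=(-\kappa p,0)$ is a unit normal. It points into $\U$ because $dF_x(-\kappa p)<0$. Now $\J\nu=(0,-\kappa p)$ is the initial velocity of the curve \eqref{eq:Gamma}. That curve is a geodesic, since $Z$ maps $[x,v]$ and its orthogonal complement into each other. The theorem follows from \eqref{eq:transl} and the remarks preceding it.
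\end{proof}

\section{The symplectic properties}

\begin{proof}[Proof of Theorem \ref{thm:symp}]
a) The chord $\Pi\cap K^*$ arrives at $x^+$ with velocity $y^+$. By \eqref{eq:B}, the chord of $B\Pi$ leaves $x^+$ with velocity $\rho_{p^+}y^+$. As $p^+$ is the normal to $\Sigma$ in $M^*$, this is the billiard law.

b) Here $h$ is $C^2$, so the forms $\lambda_\pm=\la y^\pm,dx^\pm\ra$ on $\U$ are $C^1$. For any orthonormal frame $(x,y)$ of $\Pi$, the components of $dx$ and $dy$ in $\Pi$ are multiples of $y$ and $x$, respectively. Hence $d\la y,dx\ra$ takes the value $\la\eta,\xi'\ra-\la\eta',\xi\ra$ on the pair $(\xi,\eta),(\xi',\eta')$. That is, $d\lambda_\pm=-\kappa\omega$. Differentiating \eqref{eq:rot} gives
\begin{equation}\label{eq:dtheta}
\lambda_+-\lambda_-=d\theta .
\end{equation}
Since $\la p^+,dx^+\ra=0$, formula \eqref{eq:B} gives $B^*\lambda_-=\la\rho_{p^+}y^+,dx^+\ra=\lambda_+$. So $\lambda=\lambda_-$ has the stated properties, and $B^*\omega=\omega$ by Stokes' theorem.

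c) Let $w^\pm$ be the orthogonal projection of $y^\pm$ to $T_{x^\pm}\Sigma\cong T^*_{x^\pm}\Sigma$, and let $\Phi_\pm(\Pi)=(x^\pm,w^\pm)$. By Lemma \ref{lem:sign}, $\Phi_\pm$ is a diffeomorphism onto $\{\kappa(1-|w|^2)>0\}$, with inverse
\[
(x,w)\mapsto\Big[x,\ w\pm\kappa\sqrt{\kappa(1-|w|^2)}\;p(x)\Big].
\]
It pulls the Liouville form back to $\lambda_\pm$. For later use we note that
\begin{equation}\label{eq:Phi}
\Phi_-\circ B=\Phi_+ .
\end{equation}

d) Choose quadratically convex bodies $K_j\subset K$ converging to $K$ (see \cite{Sch}). Their billiard maps $B_j$ are defined on $\U$ and preserve the measure. For fixed $\Pi\in\U$, the two supporting hyperplanes of $K_j$ converge to those of $K$. So do the contact points, by strict convexity of $K$. Hence $B_j^{\pm1}\to B^{\pm1}$ pointwise. For continuous $f\geq0$ with compact support in $\U$, Fatou's lemma gives $\int f\circ B^{\pm1}\leq\int f$. Applying this also to $f\circ B$, we get $\int f\circ B=\int f$.
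\end{proof}

\section{Dynamics in the hyperbolic case: existence of periodic orbits}

From now on $\kappa=-1$, $S$ is quadratically convex and $k\geq3$ is fixed.

\subsection{The sum of the dihedral angles}

\begin{lemma}\label{lem:est}
For distinct $x,x'\in\Sigma$ we have $\la x,x'\ra<1$. The map $\Pi\mapsto(x^-,x^+)$ is a diffeomorphism from $\U$ onto $\{(x,x')\in\Sigma^2:-1<\la x,x'\ra<1\}$. Moreover, there is a constant $A\geq1$ such that on $\U$
\begin{equation}\label{eq:est}
A^{-1}\tan\frac\theta2\leq\sqrt{|w^\pm|^2-1}\leq A\tan\frac\theta2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $p(x)\neq p(x')$, both $\la x',p(x)\ra$ and $\la x,p(x')\ra$ are negative. So $\la x-x',\cdot\ra$ vanishes at a point of the segment from $p(x)$ to $p(x')$. Being orthogonal to a timelike vector, $x-x'$ is spacelike, and so $\la x,x'\ra<1$. If also $\la x,x'\ra>-1$, then $x,x'$ span a positive definite plane, with $x^-=x$ and $x^+=x'$ by Lemma \ref{lem:sign}. This gives the inverse map.

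The quotient $-\la x',p(x)\ra/\la x-x',x-x'\ra$ is positive and continuous off the diagonal of $\Sigma^2$. Its limit values at the diagonal are the numbers $\frac12\la dp(v),v\ra$ with $|v|=1$. By \eqref{eq:II} it lies between two positive constants. Now \eqref{eq:est} follows from
\[
\sqrt{|w^\pm|^2-1}=|\la y^\pm,p^\pm\ra|=\frac{-\la x^\mp,p^\pm\ra}{\sin\theta},\qquad
\frac{\la x^+-x^-,x^+-x^-\ra}{\sin\theta}=2\tan\frac\theta2 .\qedhere
\]
\end{proof}

With indices modulo $k$, define
\begin{gather*}
X=\{(x_1,\dots,x_k)\in\Sigma^k:\la x_i,x_{i+1}\ra>-1\text{ for all }i\},\\
\theta_i=\arccos\la x_i,x_{i+1}\ra\in[0,\pi),\qquad L=\theta_1+\dots+\theta_k .
\end{gather*}
Consecutive vertices are allowed to coincide. Let $\Delta\subset X$ be the set of constant polygons. The dihedral group $D_k$ acts on $X$ and preserves $L$.

When $\theta_i>0$, let $\Pi_i\in\U$ correspond to $(x_i,x_{i+1})$ and let $w_i^\pm=w^\pm(\Pi_i)$. Call a polygon a \emph{trajectory} if $\theta_i>0$ and $B\Pi_{i-1}=\Pi_i$ for all $i$. Trajectories correspond bijectively to the fixed points of $B^k$.

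Where all $\theta_i$ are positive, \eqref{eq:dtheta} shows that the gradient of $L$ with respect to $x_i$ is $w_{i-1}^+-w_i^-$. By \eqref{eq:Phi}, the critical points of $L$ in this region are the trajectories. Linearizing the equations $\Phi_+(\Pi_{i-1})=\Phi_-(\Pi_i)$ identifies the kernel of the Hessian of $L$ with $\ker(dB^k-\mathrm{id})$.

The next lemma adapts the argument by which Rivin and Hodgson \cite{RH} bound the length of closed geodesics on the polar of a hyperbolic polyhedron.

\begin{lemma}\label{lem:fenchel}
Along a minimal period of any periodic orbit, the sum of the angles $\theta$ is at least $2\pi$. In particular, the minimal period is at least $3$.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the orbit, with $\ell_{i-1},\ell_i$ contained in the tangent hyperplane $P_i$ at $p_i$. By \eqref{eq:transl}, these two subspaces are orthogonal to a geodesic of $P_i$ through $p_i$, and lie on opposite sides of $p_i$. So the perimeter of a closed polygon with vertices $q_i\in\ell_i$ is a smooth proper function on $\prod\ell_i$. Take a polygon minimizing it.

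At $q_i$, the incoming and outgoing unit velocities have the same component along $\ell_i$, so their normal components have the same length $\mu\leq1$. The point $q_{i-1}$ lies on the same side of $\ell_i$ in $P_i$ as $p_i$, and $q_{i+1}$ lies on the same side of $\ell_i$ in $P_{i+1}$ as $p_{i+1}$. By Lemma \ref{lem:sign}, the normal components are therefore $\mu y^-$ and $\mu y^+$. The inner product of the two velocities is $1-\mu^2+\mu^2\cos\theta_i\geq\cos\theta_i$. Thus the exterior angle at $q_i$ is at most $\theta_i$. The exterior angles of a closed polygon in $H^n$ add up to at least $2\pi$, as one sees by triangulating it from a vertex.
\end{proof}

\subsection{A smooth proper substitute for $L$}
The function $L$ is singular where some $\theta_i$ vanishes, and its sublevel sets need not be compact. We remove both defects.

\begin{lemma}\label{lem:small}
There is $\theta_0>0$ such that no polygon with $0<\theta_i<\theta_0$ for all $i$ has $w_{i-1}^+$ and $w_i^-$ positively proportional for all $i$.
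\end{lemma}

\begin{proof}
By \eqref{eq:rot}, the projections of $x_i-x_{i-1}$ and $x_{i+1}-x_i$ to $T_{x_i}\Sigma$ are positive multiples of $w_{i-1}^+$ and $w_i^-$. Suppose that a sequence of such polygons shrinks to a point $x$. Along a subsequence, the normalized edges $x_{i+1}-x_i$ converge to unit vectors of $T_x\Sigma$. These are positively proportional, hence all equal. This is impossible, because the edges of each polygon add up to zero.
\end{proof}

\begin{proposition}\label{prop:f}
Let $Q\subset X$ be compact and $\max_QL<c<k\pi$. There are a smooth, proper, $D_k$-invariant function $f:X\to[0,\infty)$ and a regular value $b$ such that $Y=\{f\leq b\}$ contains $Q$ and:

a) $f^{-1}(0)=\Delta$ is a nondegenerate critical manifold;

b) each critical point of $f$ in $Y-\Delta$ is a trajectory with $L<c$, and $f-L$ is constant near it.
\end{proposition}

\begin{proof}
For small $\delta>0$ choose a smooth function $\phi$ on $[0,\pi)$, equal to $\theta^2$ near $0$ and tending to $\infty$ at $\pi$, with
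\[
0<\phi'\leq1\text{ on }(0,\delta],\qquad\phi'=1\text{ on }[\delta,\pi-\delta],\qquad\phi'\geq1\text{ on }[\pi-\delta,\pi).
\]
Put $f=\sum\phi(\theta_i)$. This function is proper. Near the diagonal of $\Sigma^2$, the function $\theta^2$ is smooth and comparable to the squared distance, so $f$ is smooth and (a) holds. We have $L\leq f+k\delta$ on $X$, and $f\leq L$ on $Q$ if $\delta$ is small. Choose a regular value $b\in(\max_QL,\,c-k\delta)$. Then $Q\subset Y$, and $L<c$ on $Y$.

A critical point of $f$ satisfies
\begin{equation}\label{eq:crit}
\phi'(\theta_{i-1})\,w_{i-1}^+=\phi'(\theta_i)\,w_i^-\qquad\text{for all }i,
\end{equation}
where a term is read as zero if its angle vanishes. Since $|w^\pm|>1$, if one angle vanishes then all do. Consider a critical point in $Y-\Delta$, and put $\tau_i=\tan(\theta_i/2)>0$. If $i,j$ are adjacent indices, \eqref{eq:crit} and \eqref{eq:est} show that
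\begin{equation}\label{eq:prop}
\phi'(\theta_j)\geq\phi'(\theta_i)\quad\Longrightarrow\quad\tau_j\leq A^2\tau_i .
\end{equation}
We may assume $A^{2k}\tan(\delta/2)<1$.

Suppose that some angle is at most $\delta$. By \eqref{eq:prop}, if $\theta_i\leq\pi-\delta$ and $j$ is adjacent to $i$, then $\theta_j\leq\delta$ or $\tau_j\leq A^2\tau_i$. Going around the polygon, we find $\tau_j\leq A^{2k}\tan(\delta/2)$ for all $j$. For small $\delta$ this contradicts Lemma \ref{lem:small}.

Suppose that some angle is at least $\pi-\delta$. By \eqref{eq:prop}, if $\theta_i\geq\delta$ and $j$ is adjacent to $i$, then $\theta_j\geq\pi-\delta$ or $\tau_j\geq A^{-2}\tau_i$. Hence $\tau_j\geq A^{-2k}\cot(\delta/2)$ for all $j$. For small $\delta$ this contradicts $L<c<k\pi$.

So all angles lie in $(\delta,\pi-\delta)$, which proves (b).
\end{proof}

\subsection{The minimax argument}
In the Klein model $|h|<1$ on $S^{n-1}$. We identify $S^{n-1}$ with $\Sigma$, and hence with $\Delta$, by
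\[
u\mapsto x(u)=\frac{(h(u),u)}{\sqrt{1-h(u)^2}} .
\]
For $x=x(u)$ and $x'=x(u')$, write $h=h(u)$ and $h'=h(u')$. Then $\la x,x'\ra=|\bar x||\bar x'|(u\cdot u'-hh')$. Since $\sqrt{(1-h^2)(1-h'^2)}\leq1\pm hh'$, we get
\begin{equation}\label{eq:chord}
\la x-x',x-x'\ra\leq|\bar x|\,|\bar x'|\,|u-u'|^2,
\end{equation}
and also $\la x,x'\ra\leq-1$ when $u'=-u$. Next, let $e$ be a unit spacelike vector. Its projection to $p(x)^\perp$ has squared norm $1+\la e,p(x)\ra^2$, so
\begin{equation}\label{eq:CS}
\la x,e\ra^2\leq1+\la p(x),e\ra^2 .
\end{equation}

Let $\Lambda$ be the space of continuous loops $\R/2\pi\Z\to S^{n-1}$, with the usual action of $O(2)\supset D_k$. We also write $\Delta$ for the constant loops. Consecutive vertices of a polygon in $X$ are never antipodal in $S^{n-1}$. Joining them by shortest arcs, with the $i$th vertex at time $2\pi i/k$, defines a $D_k$-equivariant map $\beta:X\to\Lambda$.

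We shall use the following remark. If a loop $\gamma$ has Lipschitz constant less than $k/2$, then $\gamma$ and the geodesic polygon with vertices $\gamma(2\pi i/k)$ are at no time antipodal. Indeed, both are at distance less than $\pi/2$ from the vertex nearest in time. So normalized linear interpolation gives a canonical homotopy between them.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We follow Birkhoff's minimax method for closed geodesics \cite{Bi}. We may assume that the given subspace is orthogonal to $e_1$ and $e_2$. Then $|\la p,e\ra|\leq\sinh R$ for $p\in S$ and every unit vector $e$ in the plane spanned by $e_1,e_2$. By \eqref{eq:CS}, the projection of any $x\in\Sigma$ to this plane has length at most $\cosh R$.

For $z$ in the closed unit disc $\mathbb D^{n-2}$ put
\[
\Psi(z,t)=\big(\sqrt{1-|z|^2}\cos t,\ \sqrt{1-|z|^2}\sin t,\ z\big)\in S^{n-1},\qquad x_i(z)=x(\Psi(z,2\pi i/k)).
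\]
Then $|\bar x_i|\sqrt{1-|z|^2}\leq\cosh R$. Since $R<R_k$, there is $\theta_*\in(0,\pi)$ with $\sin(\theta_*/2)=\cosh R\sin(\pi/k)$. By \eqref{eq:chord},
\[
\la x_i-x_{i+1},x_i-x_{i+1}\ra\leq4\sin^2(\theta_*/2)<4 .
\]
So $\psi(z)=(x_i(z))_i$ defines a map $\psi:(\mathbb D^{n-2},\partial\mathbb D^{n-2})\to(X,\Delta)$ with $L\circ\psi\leq k\theta_*$. Apply Proposition \ref{prop:f} to its image, taking $c\in(k\theta_*,k\pi)$ such that $(k\theta_*,c)$ contains no multiple of $2\pi$.

Suppose that $f$ has no critical point in $Y-\Delta$. Then $Y$ deformation retracts onto $\Delta$. Applying $\beta$ and the remark above, we deform the family of loops $\Psi(z,\cdot)$ to constant loops, relative to $\partial\mathbb D^{n-2}$. But $\Psi$ identifies $S^{n-1}$ with $\mathbb D^{n-2}\times S^1$, where each circle over $\partial\mathbb D^{n-2}$ is collapsed to a point. So the identity of $S^{n-1}$ would be homotopic to a map factoring through a disc, which is false.

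Hence there is a trajectory with $L<c$. If its minimal period is $k/m$, Lemma \ref{lem:fenchel} gives $k/m\geq3$ and $2\pi m<c$. By the choice of $c$ we have $m\pi/k\leq\theta_*/2$, which gives \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $m\pi/k\leq\pi/3$, inequality \eqref{eq:m} gives $m<\frac\pi2\cosh R$. So $m=1$ for every large $k$ with no prime factor below this bound. These $k$ have positive density and include all large primes. If $m\geq2$, then $k\geq6$, and \eqref{eq:m} gives $\cosh R\geq2\cos(\pi/k)\geq\sqrt3>\cosh R_3$. Together with Lemma \ref{lem:fenchel}, this proves the second assertion.
\end{proof}

\section{The number of periodic orbits}

We assume the hypotheses of Theorem \ref{thm:count}, with the ball centered at $e_0$. By \eqref{eq:CS}, $|\bar x|\leq\cosh R$ on $\Sigma$. As $k$ is prime, every trajectory has minimal period $k$. As $k$ is odd, a polygon fixed by a reflection has two equal consecutive vertices. So $D_k$ acts freely on the trajectories, and we have to count its orbits. Equivariant homology and cohomology are those of the Borel construction.

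\subsection{Comparison with the loop space}
Fix $0<\varepsilon<1/4$ with $\cosh R\,\sin((N+2\varepsilon)\pi/k)<1$. For loops of Sobolev class $W^{1,2}$ put $E(\gamma)=\frac1{2\pi}\int|\gamma'|^2$. Let $\Lambda_j=\{E\leq(j+\varepsilon)^2\}$, with the $W^{1,2}$ topology.

Let $Q$ consist of the polygons whose consecutive vertices are at distance at most $2\pi(N+2\varepsilon)/k$ in $S^{n-1}$. By \eqref{eq:chord}, $Q$ is a compact subset of $X$. Let $f$ and $Y$ be given by Proposition \ref{prop:f}.

\begin{lemma}\label{lem:factor}
There is a $D_k$-equivariant map $\Lambda_N\to Y$, equal to the identity on $\Delta$, whose composition with $\beta$ is equivariantly homotopic to the inclusion $\Lambda_N\to\Lambda$, relative to $\Delta$.
\end{lemma}

\begin{proof}
We use a variant of reparametrization by arc length (compare \cite{An}). For $\gamma\in\Lambda_N$ let $\psi_\gamma$ be the homeomorphism of $\R$ whose derivative is a constant multiple of $|\gamma'|+\varepsilon$, and for which $\psi_\gamma(t)-t$ is $2\pi$-periodic with mean zero. The loops
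\[
\gamma\circ\big((1-s)\,\mathrm{id}+s\,\psi_\gamma\big)^{-1},\qquad0\leq s\leq1,
\]
give an $O(2)$-equivariant homotopy in $\Lambda$ which fixes $\Delta$. The last loop has Lipschitz constant at most $\frac1{2\pi}\int(|\gamma'|+\varepsilon)\leq N+2\varepsilon<k/2$. Its values at the times $2\pi i/k$ form a polygon in $Q\subset Y$. The remark following the definition of $\beta$ completes the homotopy.
\end{proof}

\subsection{The general bound}
Cohomological indices were used for closed geodesics by Rademacher \cite{Ra} and for inner billiards by Karasev \cite{Ka}. We estimate the index needed here by means of trigonometric polynomials.

\begin{proof}[Proof of Theorem \ref{thm:count}(a)]
Let $G=\Z_k$ and use coefficients in $\Z_k$. Each group $H^j_G(\mathrm{pt})$ is one-dimensional. Multiplication by the restriction $\mathsf e$ of the generator of $H^2_{S^1}(\mathrm{pt})$ is injective on $H_G^*(\mathrm{pt})$. Fix a nonzero $\alpha\in H_G^{2N(n-2)-1}(\mathrm{pt})$. For a $G$-space $V$ containing $\Delta=S^{n-1}$ in its fixed set, let $\sigma\in H^n_G(V,\Delta)$ be the coboundary of the fundamental cohomology class of $\Delta$. This class is natural under equivariant maps which are the identity on $\Delta$.

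\smallskip
\emph{Step 1: $\sigma=\mathsf e\,\zeta$ for some $\zeta\in H_G^{n-2}(Y,\Delta)$.} On $(\Lambda,\Delta)$ the class $\sigma$ is defined in the same way for the group $S^1$. Its image in $H^n(\Lambda,\Delta)$ is zero, because evaluation at $0$ retracts $\Lambda$ onto $\Delta$. By the Gysin sequence, $\sigma$ is divisible by the generator of $H^2_{S^1}(\mathrm{pt})$. Now restrict to $G$ and pull back by $\beta$.

\smallskip
\emph{Step 2: $\sigma\alpha\neq0$ in $H_G^*(Y,\Delta)$.} The $\R^n$-valued trigonometric polynomials of degree at most $N$ form a space $\R^n\oplus W$, where $W$ consists of those with mean zero and has dimension $2Nn$. Let $\mathbb S$ be the sphere $\frac1{2\pi}\int|\gamma|^2=1$ in this space. It is the join of $\Delta$ with the unit sphere $S(W)$, on which $G$ acts freely. So there is an equivariant relative homeomorphism $(\mathbb D^n,\Delta)\times S(W)\to(\mathbb S,\Delta)$, and
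\[
H_G^*(\mathbb S,\Delta)=\sigma\cdot H^*(S(W)/G).
\]
The class $\alpha\mathsf e^{2N}$ has degree $2Nn-1$, so it is nonzero on the lens space $S(W)/G$. Thus
\begin{equation}\label{eq:nonzero}
\sigma\alpha\,\mathsf e^{2N}\neq0\quad\text{in }H^*_G(\mathbb S,\Delta).
\end{equation}

Let $\mathbb T=\{\gamma\in\mathbb S:|\gamma|\equiv1\}$. For $\gamma\in\mathbb S-\mathbb T$, the function $|\gamma|^2-1$ is a nonzero trigonometric polynomial with mean zero and degree at most $2N<k$. So $\mathbb S-\mathbb T$ maps equivariantly to a sphere of dimension $4N-1$ with a free action, and $\mathsf e^{2N}$ vanishes on $\mathbb S-\mathbb T$.

Let $O\subset\mathbb S$ be the open invariant set of nowhere vanishing $\gamma$ with $E(\gamma/|\gamma|)<(N+\varepsilon)^2$. By Parseval's identity $E\leq N^2$ on $\mathbb T$, so $\mathbb T\subset O$. Lemma \ref{lem:factor} gives an equivariant map $O\to\Lambda_N\to Y$ fixing $\Delta$. If $\sigma\alpha$ vanished on $(Y,\Delta)$, it would vanish on $(O,\Delta)$. Since $O$ and $\mathbb S-\mathbb T$ cover $\mathbb S$, the product in \eqref{eq:nonzero} would then be zero. This proves Step 2.

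\smallskip
\emph{Step 3.} We may assume that there are finitely many trajectories. Let $c_1<\dots<c_r$ be the positive critical values of $f|_Y$. Choose an invariant open neighborhood $O_0$ of $\Delta$ which deformation retracts equivariantly onto $\Delta$. For $i\geq1$ let $O_i$ be an invariant union of small disjoint balls about the critical points at level $c_i$; it admits an equivariant map to $G$.

Let $\varphi$ be the time $t$ map of the negative gradient flow on $Y$. By the deformation lemma, for a small $\delta>0$ and a large $t$, it sends $Y$ into $\{f\leq c_r+\delta\}$, and it sends $\{f\leq c_i+\delta\}-O_i$ into $\{f\leq c_{i-1}+\delta\}$, or into $O_0$ if $i=1$. So the open sets $U_i=\varphi^{-(r+1-i)}(O_i)$, $0\leq i\leq r$, cover $Y$.

The class $\zeta$ vanishes on $(U_0,\Delta)$. By a partition of unity, $U_1\cup\dots\cup U_r$ maps equivariantly to the join of $r$ copies of $G$, a free complex of dimension $r-1$. If $r\leq\deg(\mathsf e\alpha)=2N(n-2)+1$, then $\mathsf e\alpha$ vanishes on this union. Then $\sigma\alpha=\zeta\,\mathsf e\alpha=0$, contrary to Step 2. Therefore $r\geq2N(n-2)+2$, and trajectories at different levels lie in different $D_k$-orbits.
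\end{proof}

\subsection{The nondegenerate case in dimension three}
We use standard Morse theory of the energy on the round $S^2$; see \cite{Kl}. The inclusions $\Delta\subset\Lambda_0$ and $\bigcup_j\Lambda_j\subset\Lambda$ are weak homotopy equivalences. For $j\geq1$, the $j$-fold great circles form a nondegenerate critical manifold $\Omega_j\cong SO(3)$ of index $2j-1$. Up to equivariant homotopy, $\Lambda_j$ is obtained from $\Lambda_{j-1}$ by attaching its negative disc bundle. The negative space at $\gamma$ consists of the fields $a(t)\,\gamma\times\gamma'$, where $a$ is a trigonometric polynomial of degree less than $j$.

\begin{proof}[Proof of Theorem \ref{thm:count}(b)]
Let $G=D_k$, and let $\Z^-$ be the $G$-module $\Z$ on which rotations act by $1$ and reflections by $-1$. We choose coefficients for which all the relevant homology is torsion.

\smallskip
\emph{Step 1: the coefficients.} A loop $\gamma$ of class $W^{1,2}$ encloses an oriented area $\operatorname{ar}(\gamma)\in\R/4\pi\Z$. The pairs $(\gamma,s)$ with $s\in\R/8\pi\Z$ and $s\equiv\operatorname{ar}(\gamma)$ modulo $4\pi$ form a double cover of the space of these loops. Lift the action of $G$ by letting rotations fix $s$ and reflections send $s$ to $4\pi-s$. This gives a double cover of the Borel construction, hence a local system $\mathcal L$ with fiber $\Z$. By the weak equivalence above, $\mathcal L$ extends to the Borel construction of $\Lambda$.

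On $\Omega_j$ the cover has the section $s=2\pi j$, which reflections preserve exactly when $j$ is odd. So $\mathcal L$ restricts to $(\Z^-)^{\otimes(j-1)}$. On the negative bundle, rotations preserve the orientation given by the polynomials $a$. Time reversal acts by $a(t)\mapsto-a(-t)$, with determinant $(-1)^j$. For $j<k$ the action on $\Omega_j$ is free, with quotient $P=SO(3)/D_k$, and the Thom isomorphism gives
\begin{equation}\label{eq:thom}
H_d^G(\Lambda_j,\Lambda_{j-1};\mathcal L)\cong H_{d-2j+1}(P;\Z^-).
\end{equation}

\smallskip
\emph{Step 2: the homology groups.} The integral homology groups of $P$ are $\Z,\Z_4,0,\Z$. Those of its double cover $SO(3)/\Z_k$ are $\Z,\Z_{2k},0,\Z$. The covering map has degree two, and its image in $H_1$ has index two. The coefficient sequence $0\to\Z^-\to\Z[\Z_2]\to\Z\to0$ therefore yields
\[
H_d(P;\Z^-)=\Z_2,\ \Z_k,\ \Z_2,\ 0\qquad\text{for }d=0,1,2,3 .
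\]
So the groups \eqref{eq:thom} are $2$-groups in odd degrees and $k$-groups in even degrees. Hence the connecting homomorphisms of the triples $(\Lambda_j,\Lambda_{j-1},\Delta)$ vanish for $j\leq N+1$; note that $N+1<k$. Writing $\mathcal H_d=H_d^G(\Lambda_N,\Delta;\mathcal L)$, the nonzero groups are
\[
\mathcal H_1\cong\mathcal H_{2N+1}\cong\Z_2,\qquad\mathcal H_{2j}\cong\Z_k\ \ (1\leq j\leq N),\qquad|\mathcal H_{2j+1}|=4\ \ (1\leq j<N).
\]
They inject into the homology of $(\Lambda_{N+1},\Delta)$. The remaining critical manifolds have index at least $2N+3$, so they also inject into $H_*^G(\Lambda,\Delta;\mathcal L)$.

\smallskip
\emph{Step 3: the groups of order four are not cyclic.} Evaluation at $0$ is invariant under time reversal $\iota$. Pull back the generator of $H^2(S^2;\Z_2)$ to $H^2_{\la\iota\ra}(\Lambda;\Z_2)$, and let $\eta\in H_G^2(\Lambda;\Z_2)$ be its transfer. The space $\Omega_j/\iota$ is the projectivized tangent bundle of $S^2$. By the Leray--Hirsch theorem, the pulled back class generates $H^2(\Omega_j/\iota;\Z_2)=\Z_2$. The covering $\Omega_j/\iota\to P$ has odd degree, so its transfer is onto $H^2(P;\Z_2)=\Z_2$. Thus $\eta$ restricts to the generator on $P$.

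For $1\leq j<N$, reduce modulo two and take the cap product with $\eta$:
\[
\mathcal H_{2j+1}\to H^G_{2j+1}(\Lambda_N,\Lambda_{j-1};\Z_2)\to H^G_{2j-1}(\Lambda_N,\Lambda_{j-1};\Z_2)\cong H_0(P;\Z_2)=\Z_2 .
\]
On the subgroup $H^G_{2j+1}(\Lambda_j,\Delta;\mathcal L)\cong H_2(P;\Z^-)=\Z_2$, this map is the injection into $H_2(P;\Z_2)$ followed by evaluation of $\eta$. So it is an isomorphism on that subgroup, and $\mathcal H_{2j+1}\cong\Z_2\oplus\Z_2$.

\smallskip
\emph{Step 4: the count.} By Lemma \ref{lem:factor} and Step 2, each $\mathcal H_d$ embeds in $H_d^G(Y,\Delta;\beta^*\mathcal L)$. Let $t_d$ be the least number of generators of the torsion subgroup of the latter group. Then
\[
\sum_dt_d\geq2+N+2(N-1)=3N .
\]
By Proposition \ref{prop:f}, the critical points of $f$ in $Y-\Delta$ are nondegenerate trajectories. So $H_*^G(Y,\Delta;\beta^*\mathcal L)$ is the homology of a complex of free abelian groups with one generator for each $G$-orbit of these points. By the Smith normal form, the rank of this complex in degree $d$ is at least $t_d+t_{d-1}$, as in Pitcher's inequalities \cite{Pi}. There are thus at least $6N$ orbits.
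\end{proof}

\subsection{Spheres and their perturbations}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
a) For the sphere of radius $R$ about $e_0$ we have $x(u)=(\sinh R,\cosh R\,u)$. If $d_i$ is the distance from $u_i$ to $u_{i+1}$ in $S^{n-1}$, then
\[
L=\sum\chi(d_i),\qquad\chi(d)=2\arcsin\Big(\cosh R\,\sin\frac d2\Big),\qquad
\chi'(d)^2=\frac{\cosh^2R\,\cos^2(d/2)}{1-\cosh^2R\,\sin^2(d/2)} .
\]
Both $\chi'$ and $\chi''$ are positive for $d>0$. So the trajectories are the polygons which advance along a great circle in equal steps $d=2\pi j/k$, where $1\leq j<k/2$ and $\cosh R\,\sin(j\pi/k)<1$. There are none if $R\geq R_k$. The same holds for smaller periods, since $R_k$ increases with $k$.

b) Let $n=3$. Choose $R>0$ so that $\cosh R\,\sin(j\pi/k)$ is less than $1$ for $j\leq N$ and greater than $1$ for $N<j<k/2$. The trajectories of the sphere form manifolds $Z_1,\dots,Z_N$, each diffeomorphic to $SO(3)$. Take a polygon of $Z_j$ on the equator, and vary the longitudes by $a_i$ and the latitudes by $b_i$. With $d=2\pi j/k$, the second order term of $L$ is
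\[
\frac{\chi''(d)}2\sum(a_{i+1}-a_i)^2+\frac{\chi'(d)}{\sin d}\sum\big(b_i^2\cos d-b_ib_{i+1}\big).
\]
Its kernel consists of constant $a$ and of $b$ with frequencies $\pm j$. It has dimension three, so $Z_j$ is a nondegenerate critical manifold.

Consider the surfaces with support function $\tanh R+s(q_2+\mu q_k)$ on $S^2$, where
\[
q_2(\xi)=\xi_1^2+2\xi_2^2+3\xi_3^2,\qquad q_k(\xi)=(\xi_1+\xi_2+\xi_3)^k .
\]
For small $s$ they satisfy the hypotheses of Theorem \ref{thm:count}, with a slightly larger radius. Differentiating $\cos\theta=(u\cdot u'-hh')/\sqrt{(1-h^2)(1-h'^2)}$ shows that $\partial L/\partial s$ at $s=0$ restricts on $Z_j$ to a positive constant times $\sum_i(q_2+\mu q_k)(u_i)$.

We have $\sum_iq_2(u_i)=\frac k2(6-q_2(v))$, where $v$ is a unit normal to the plane of the polygon. On $Z_j/D_k$ this function has exactly three critical circles, all nondegenerate, given by the coordinate planes. On each coordinate great circle, $q_k$ is a trigonometric polynomial of degree exactly $k$. So on each critical circle $\sum_iq_k(u_i)$ is a nonzero multiple of $\cos(kt-t_0)$, where $t\in\R/\frac{2\pi}k\Z$. It has two critical points there, both nondegenerate. We now apply twice the usual perturbation argument for nondegenerate critical manifolds. For small $\mu>0$, the function $\sum_i(q_2+\mu q_k)(u_i)$ is a Morse function on $Z_j/D_k$ with six critical points. For this $\mu$ and small $s>0$, there are then exactly six $D_k$-orbits of trajectories near $Z_j$, all nondegenerate.

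It remains to exclude other trajectories. Take a sequence of trajectories with $s\to0$ which converges in $(S^2)^k$. The proofs of Lemmas \ref{lem:est} and \ref{lem:small} are uniform for small $s$. Since $w_{i-1}^+=w_i^-$, the ratios of the numbers $\tan(\theta_i/2)$ are bounded, and the angles stay away from $0$. So either the limit is a trajectory of the sphere, and lies in some $Z_j$, or all $\theta_i$ tend to $\pi$. In the second case all sides of the limit polygon have the length $d\in(0,\pi)$ given by $\cosh R\,\sin(d/2)=1$. At each vertex, the tangential projections of the two adjacent edges are nonzero and remain positively proportional in the limit. So the polygon advances along a great circle, and $d=2\pi j/k$ for some $j<k/2$. This contradicts the choice of $R$.
\end{proof}

\end{document}
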